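\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm, 23.5cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\renewcommand*{\leq}{\leqslant}
\renewcommand*{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Equal Shares and the Core under General Feasibility Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study elections with weighted candidates, additive utilities, and arbitrary feasibility constraints. The most demanding notion of proportionality in this model is the core of Masařík, Pierczyński, and Skowron. We approach it through a version of Equal Shares that needs no price level fixed in advance: the voters earn money over time and spread it over the candidates they expect to win. We prove that self-fulfilling expectations exist for all constraints. They give a lottery that meets the claim of every group $S$ of the $n$ voters up to the factor $1-|S|/n$. Our main theorem removes the randomness for matroids and for a weighted analogue of matroids, which covers participatory budgeting with nested budgets. This costs a factor $1-\eps$ and an additive term that does not grow with the number of voters or candidates. Thus the relative loss tends to zero for small groups whose claims are large compared with this term. Finally, we give a deterministic polynomial-time rule for all constraints and submodular utilities, whose factor for small groups approaches $1-1/e$.
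\end{abstract}

\section{Introduction}

Collective decisions rarely come with a single constraint. A city limits its total spending, but also the spending in each district. A committee has a fixed size, but also quotas. Masařík, Pierczyński, and Skowron~\cite{MPS} proposed a theory of proportionality for all such elections. In their theory a group of voters has a valid claim if it can fit a proposal of its own next to any proportionally sized selection made for the remaining voters.

They proved that claims in which all members ask for the same utility can be met in many cases. They also defined the \emph{core}, in which different members may ask for different utilities, but gave no guarantee for it. They closed with three theoretical questions. Can the Method of Equal Shares be defined under constraints, where it is unclear how to price the candidates? What plays the role of matroids when candidates have weights? Can Phragmén's method be adapted to utilities beyond approval?

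We address these questions together, and we use the core as the benchmark. Let $\gamma_S=1-|S|/n$. Suppose that a group $S$ has a valid claim to utilities $\beta(i)$, $i\in S$, and that no candidate is worth more than~$1$ to any voter. We construct outcomes $W$ in which every such group has a member $i$ with the following guarantee.
\begin{enumerate}
\item For all constraints and weights there is a \emph{lottery} with $\E u_i(W)\geq\gamma_S\,\beta(i)$, where claims are also measured in expectation (Theorem~\ref{thm:lottery}).
\item For matroids there is a \emph{deterministic} outcome with
\[
u_i(W)\geq(1-\eps)\,\gamma_S\,\beta(i)-O\!\left(\tfrac1\eps\log\tfrac2\eps\right).
\]
The same holds for \emph{weighted matroids}, with a further additive term that accounts for the indivisibility of candidates (Theorem~\ref{thm:main}). This is our main result.
\item For all constraints and weights, and even for submodular utilities, a \emph{polynomial-time} rule gives $u_i(W)\geq(1-\eps)(1-e^{-\gamma_S})\beta(i)-2/\eps$ (Theorem~\ref{thm:sequential}).
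\end{enumerate}
The factor $\gamma_S$ is the one that Masařík et al.\ lose in their results on weighted candidates~\cite[Section~6.2]{MPS}. There it applies to groups with commonly approved candidates. Here it applies to arbitrary groups.

The main obstacle is that constraints create claims at many scales. One group claims its share of a small pool, and another its share of the whole budget, so no single price level can serve both. We let the price level fall over time, as Phragmén's method does. Unlike in that method, the voters hold money back for the candidates they expect to buy later. If their expectations are correct, then every moment of the process answers all the claims of the corresponding scale.

\subsubsection*{Related Work}

For a single budget and divisible candidates, the core is nonempty by the existence of Lindahl equilibria~\cite{Foley}. The version with funding caps studied by Kroer and Peters~\cite{KP} is the closest ancestor of our equilibrium. Becker, Greger, and Peters~\cite{BGP} recently proved that the core is nonempty in approval-based committee elections. Skowron~\cite{SkoCore} extended this, in an up-to-one form, to one budget and additive utilities. These results are sharper than ours in their settings, and they work with one price level, given by the budget. The way we derive stability from payments, including the use of a reserve, follows this line of work.

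Under constraints, Mavrov, Munagala, and Shen~\cite{MMS} study the \emph{restrained core} for unit weights. They approximate it within the factor $e$ in general and $2$ for matroids, and they prove a lower bound of $16/15$. Their notion has a single scale, and it lets a group enjoy the candidates selected for the others for free, so these bounds do not transfer to the core considered here. Their rules optimise a welfare function, and such an approach loses a factor of $2$ already for committees~\cite{PS}. Fain, Munagala, and Shah~\cite{FMS} study a core in which the utility of a deviating group is multiplied by $|S|/n$. Their guarantee for matroids is strong for large groups, whereas ours is strong for small ones.

The Method of Equal Shares comes from~\cite{PS,PPS}. Skowron~\cite{SkoGen} has adapted both this method and Phragmén's method to general constraints and additive utilities. His rules differ from ours, and their guarantees concern groups that agree on the value of individual candidates. We are not aware of an earlier published guarantee for the core of~\cite{MPS} under general constraints.

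\section{The Model}

An election consists of a set $N$ of $n$ \emph{voters}, a set $C$ of $m$ \emph{candidates}, and a nonempty family $\F\subseteq2^C$ of \emph{feasible} sets, closed under taking subsets. Each candidate $c$ has a \emph{weight} $w(c)>0$, and each voter $i$ assigns to it a \emph{utility} $u_i(c)\in[0,1]$. We discard the candidates whose utility is zero for everyone. Weights are additive, and so are utilities, except in Section~\ref{sec:sequential}.

We extend functions on $C$ linearly to vectors $z\in[0,1]^C$, so that for example $u_i(z)=\sum_cu_i(c)z_c$. We write $\one_X$ for the indicator vector of a set $X$, and $w_{\max}$ and $w_{\min}$ for the extreme weights.

\subsection*{Feasibility Constraints}

Two of our three guarantees need no assumption on $\F$. The remaining one concerns the following class.

\begin{definition}[Weighted matroid]
The constraints form a \emph{weighted matroid with defect~$d$} if there is a monotone submodular function $f\colon2^C\to\mathbb{R}$ with $f(\emptyset)=0$ such that the polytope
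\[
P=\Big\{z\in[0,1]^C\colon \sum_{c\in A}w(c)z_c\leq f(A)\text{ for each }A\subseteq C\Big\}
\]
satisfies $\F=\{W\colon\one_W\in P\}$, and each vertex of $P$ has at most $d$ fractional coordinates. \hfill$\lrcorner$
\end{definition}

Intuitively, $f(A)$ is the amount that may be spent on $A$, and the defect counts the candidates that an exhausted budget can cut in two. The main examples are the following.
\begin{description}
\item[Matroids.] Take unit weights and let $f$ be the rank function. The polytope $P$ is integral~\cite{Edmonds}, so the defect is $0$. This covers committee elections, public decisions, and committees with quotas on disjoint attributes~\cite{MPS}.
\item[Nested budgets.] There are $d$ pools of candidates, any two of which are disjoint or nested, and each pool has its own budget~\cite{JSTZ}. Let $f(A)$ be the most that can be spent on $A$ when candidates may be funded partially. This is the value of a maximum flow from $A$ in the forest of pools, so it is submodular~\cite{Megiddo}. Since $P$ is the unit cube cut by $d$ inequalities, the defect is at most $d$.
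\end{description}

In the coordinates $w(c)z_c$ the polytope $P$ is a polymatroid. We may therefore assume that $f(A)=\max_{z\in P}\sum_{c\in A}w(c)z_c$. We call $A$ \emph{tight} for $z$ if $\sum_{c\in A}w(c)z_c=f(A)$. We use three classical facts, the first two due to Edmonds~\cite{Edmonds} and the third to Topkis~\cite{Topkis}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:greedy} For each linear order of $C$ there is a unique vector in $P$ for which all prefixes of the order are tight.
\item\label{p:opt} Let $q_c>0$ for all $c$. A vector $z\in P$ maximises $\sum_cq_cw(c)z_c$ over $P$ if and only if all the sets $\{c\colon q_c\geq\lambda\}$, $\lambda>0$, are tight for $z$.
\item\label{p:edges} Along each edge of $P$, either one coordinate changes, or two coordinates change in opposite directions.
\end{enumerate}

\section{Definition of Proportionality}

We use the core of Masařík et al.~\cite[Appendix~A]{MPS}, with weights included as in their Section~6.2.

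\begin{definition}[Core]\label{def:core}
Let $S\subseteq N$ be nonempty, let $\alpha>0$, and let $\beta\colon S\to\mathbb{R}_{\geq0}$. The group $S$ is \emph{$(\alpha,\beta)$-cohesive in} $W\in\F$ if for each $T\subseteq W$ with
\begin{equation}\label{eq:objection}
w(T)\leq\alpha\cdot\frac{n-|S|}{|S|}
\end{equation}
there is a set $X$ such that $w(X)\leq\alpha$, $T\cup X\in\F$, and $u_i(X)\geq\beta(i)$ for all $i\in S$. The outcome $W$ is in the \emph{core} if each such group has a member $i$ with $u_i(W)\geq\beta(i)$. \hfill$\lrcorner$
\end{definition}

We call $T$ an \emph{objection} and $X$ a \emph{response}. If $S$ is entitled to the weight $\alpha$, then the other voters are entitled to the right-hand side of~\eqref{eq:objection}, and the group must have a response to whatever they keep from $W$. The response may depend on the objection, and it may reuse candidates from it at their full weight. The group chooses $\alpha$, and with it the scale of its claim.

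For a lottery, that is, a random feasible set $W$, we read the definition in expectation. The group must answer each random $T\subseteq W$ whose expected weight satisfies~\eqref{eq:objection}. A response is a random set $X$ such that $T\cup X$ is always feasible, $\E w(X)\leq\alpha$, and $\E u_i(X)\geq\beta(i)$ for all $i\in S$.

\begin{remark}
In the \emph{base core} of~\cite{MPS} the objections range over all of $\F$. This makes fewer groups cohesive, so our deterministic guarantees hold for the base core too. They also survive any feasible completion of $W$, since a completion only adds utility and objections. \hfill$\lrcorner$
\end{remark}

\begin{remark}
Our bounds contain the factor $\gamma_S=(n-|S|)/n$, which comes from the numerator in~\eqref{eq:objection}. If that numerator is replaced with $n$, the same proofs give all the bounds with $1$ in place of $\gamma_S$. As $\gamma_N=0$, in proving the stated bounds we may assume that $S\neq N$. \hfill$\lrcorner$
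\end{remark}

\section{Equal Shares Equilibria}\label{sec:equilibria}

Let us first describe the market informally. Each voter earns one dollar per unit of time, and candidate $c$ costs $w(c)$. The voters share a \emph{forecast} $x\in[0,1]^C$, where $x_c$ is the probability that $c$ will be selected. As in the Method of Equal Shares, payments are proportional to utilities: at time $\tau$ voter $i$ pledges $r_i(\tau)$ dollars per unit of utility to every candidate that is not yet funded. A candidate is \emph{funded} when its pledges reach its cost. These pledges are then frozen, and the candidate is selected if the constraints still allow it.

A pledge is paid only if the candidate is selected. Each voter raises her rate as fast as she can afford according to the forecast, while keeping a reserve for $\delta>0$ further units of utility. In an equilibrium the forecast comes true.

Formally, for a linear order $\sigma$ of $C$ let $g(\sigma)$ be the indicator vector of the \emph{greedy set}, obtained by scanning the candidates in this order and adding each one that keeps the set feasible. Definition~\ref{def:eq} and Lemmas~\ref{lem:exists} and~\ref{lem:pay} apply to any map $g$ from orders to $[0,1]^C$, and in Section~\ref{sec:rounding} we will use another one.

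\begin{definition}[Equal Shares equilibrium]\label{def:eq}
Fix $\delta>0$. Given a forecast $x\in[0,1]^C$ and \emph{funding times} $t\in[0,\infty)^C$, the \emph{rate} of voter $i$ at time $\tau$ is
\[
r_i(\tau)=\int_0^\tau\frac{\mathrm{d}s}{\delta+\sum_{c\colon t_c>s}u_i(c)x_c}.
\]
The pair $(x,t)$ is an \emph{equilibrium} if:
\begin{enumerate}[label=(E\arabic*)]
\item\label{e:funded} $\sum_{i\in N}u_i(c)\,r_i(t_c)=w(c)$ for each $c\in C$, and
\item\label{e:true} $x$ is a convex combination of vectors $g(\sigma)$, where $\sigma$ ranges over the orders along which $t$ is nondecreasing. \hfill$\lrcorner$
\end{enumerate}
\end{definition}

\begin{example}
Three voters elect nine candidates of unit weight. Voters $1$ and $2$ approve $a_1,a_2,a_3$, of which at most two may be selected. Each voter also approves nine candidates of her own. Let $\delta=1$, and let the forecast consist of $a_1$, $a_2$, two own candidates for each of the voters $1$ and $2$, and three for voter $3$.

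The rates of voters $1$ and $2$ grow with slope $1/5$, so $a_1,a_2,a_3$ are funded at time $5/2$. Two of them are selected and the third is rejected. From then on these two rates grow with slope $1/3$, and they reach $1$ at time $4$. The rate of voter $3$ has slope $1/4$, so it also reaches $1$ at time $4$. All the remaining candidates are thus tied, and we can break the tie so that the forecast comes true. \hfill$\lrcorner$
\end{example}

\begin{lemma}\label{lem:exists}
For each election, each map $g$, and each $\delta>0$ there exists an equilibrium.
\end{lemma}
\begin{proof}
Let $M=(\delta+m)\max_c\big(w(c)/\sum_iu_i(c)\big)$, and consider pairs $(x,t)\in[0,1]^C\times[0,M]^C$. The integrand defining $r_i$ lies between $1/(\delta+m)$ and $1/\delta$. By dominated convergence, $r_i(\tau)$ is jointly continuous in $(x,t,\tau)$. Hence for each $c$ the equation $\sum_iu_i(c)r_i(\tau)=w(c)$ has a unique solution $\tau=t'_c(x,t)$. It lies in $(0,M]$ and depends continuously on $(x,t)$.

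Let $G(t)$ be the set of convex combinations described in~\ref{e:true}. It is nonempty, compact, and convex. Strict inequalities between the coordinates of $t$ persist in a neighbourhood of $t$, so $G(\tilde t)\subseteq G(t)$ for all $\tilde t$ close to $t$. Thus the correspondence $(x,t)\mapsto G(t)\times\{t'(x,t)\}$ has a closed graph. By Kakutani's theorem it has a fixed point, which is an equilibrium.
\end{proof}

We denote the pledge of voter $i$ to candidate $c$ at time $\tau$ by
\[
p_i(c,\tau)=u_i(c)\,r_i(\min(\tau,t_c)).
\]
The next lemma collects all that we need to know about the pledges.

\begin{lemma}\label{lem:pay}
In an equilibrium, the following hold for each $\tau>0$.
\begin{enumerate}[(a)]
\item For each voter $i$ we have $p_i(x,\tau)+\delta r_i(\tau)=\tau$.
\item For each candidate $c$ we have $\sum_ip_i(c,\tau)\leq w(c)$, with equality if $t_c\leq\tau$.
\item $\sum_{c\colon t_c\leq\tau}w(c)x_c\leq n\tau$.
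\item If $y,z\in[0,1]^C$, and $y_c\leq z_c$ whenever $t_c\leq\tau$, then for each voter $i$
\[
p_i(y,\tau)\geq p_i(z,\tau)+r_i(\tau)\big(u_i(y)-u_i(z)\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The left-hand side of (a) equals $\int_0^\tau\big(\delta+\sum_{c\colon t_c>s}u_i(c)x_c\big)r_i'(s)\,\mathrm{d}s=\tau$. Part (b) follows from~\ref{e:funded}, because the rates are increasing. By (b) and (a), the sum in (c) is at most $\sum_ip_i(x,\tau)\leq n\tau$. In (d), the left-hand side minus the right-hand side equals
\[
\sum_c(z_c-y_c)\big(u_i(c)r_i(\tau)-p_i(c,\tau)\big).
\]
If $t_c>\tau$, the second factor is zero. Otherwise both factors are nonnegative.
\end{proof}

Part (d) is the reason for holding money back. Rates never fall, so a voter never regrets an early purchase. We can now prove our first guarantee.

\begin{theorem}\label{thm:lottery}
For each election there is a lottery $W$ over feasible sets such that every group $S$ that is $(\alpha,\beta)$-cohesive in $W$ has a member $i$ with $\E u_i(W)\geq\gamma_S\,\beta(i)$.
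\end{theorem}
\begin{proof}
Fix $\delta>0$ and an equilibrium $(x,t)$. By~\ref{e:true} there is a random greedy set $W^\delta$, built in the order of the funding times, with $\E\one_{W^\delta}=x$. Given $S$ and $\alpha$, let
\[
\tau=\gamma_S\alpha/|S|\qquad\text{and}\qquad T^\delta=\{c\in W^\delta\colon t_c\leq\tau\}.
\]
By Lemma~\ref{lem:pay}(c), $\E w(T^\delta)\leq n\tau$, which is the bound in~\eqref{eq:objection}.

Consider a random set $X$ with $\E w(X)\leq\alpha$ such that $T^\delta\cup X$ is always feasible. A candidate $c\notin W^\delta$ with $t_c\leq\tau$ was rejected because of a subset of $T^\delta$, so it is not in $X$. Hence $y=\gamma_S\,\E\one_X$ satisfies $y_c\leq x_c$ whenever $t_c\leq\tau$. Parts (d), (a), and (b) of Lemma~\ref{lem:pay} give
\[
\sum_{i\in S}r_i(\tau)\big(u_i(y)-u_i(x)-\delta\big)\leq\sum_{i\in S}\big(p_i(y,\tau)-\tau\big)\leq w(y)-|S|\tau\leq0.
\]
The rates are positive, so
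\begin{equation}\label{eq:delta}
\E u_i(W^\delta)\geq\gamma_S\,\E u_i(X)-\delta\qquad\text{for some }i\in S.
\end{equation}

It remains to remove $\delta$. Since $\F$ is finite, $W^\delta$ converges in law to a lottery $W$ along some sequence $\delta\to0$. Let $S$ be $(\alpha,\beta)$-cohesive in $W$. Along a subsequence, $(W^\delta,T^\delta)$ converges in law to a pair $(W,T)$, and $T$ is a valid objection. Let $X$ be the response to it. Draw $X^\delta$ from the conditional law of $X$ given that $(W,T)$ takes the value $(W^\delta,T^\delta)$, and set $X^\delta=\emptyset$ if this value has probability zero. Then $T^\delta\cup X^\delta$ is feasible and $X^\delta$ converges in law to $X$. By replacing $X^\delta$ with $\emptyset$ with a probability that tends to zero, we also ensure that $\E w(X^\delta)\leq\alpha$. Now apply~\eqref{eq:delta} to $X^\delta$. Some voter occurs there infinitely often, and she satisfies the statement.
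\end{proof}

\section{Deterministic Outcomes for Weighted Matroids}

We now state our main result. For a weighted matroid with defect $d$, let
\[
\kappa=\max\{u_i(Y)\colon i\in N,\ Y\subseteq C,\ w(Y)\leq d\,w_{\max}\}.
\]
For matroids $\kappa=0$. For cost utilities, where $u_i(c)\in\{0,w(c)/w_{\max}\}$, we have $\kappa\leq d$. In general $\kappa\leq d\,w_{\max}/w_{\min}$.

\begin{theorem}\label{thm:main}
For each $\eps\in(0,1)$ and each election whose constraints form a weighted matroid, there is an outcome $W\in\F$ such that every group $S$ that is $(\alpha,\beta)$-cohesive in $W$ has a member $i$ with
\[
u_i(W)\geq(1-\eps)\,\gamma_S\,\beta(i)-2\kappa-O\!\left(\tfrac1\eps\log\tfrac2\eps\right).
\]
The constant hidden in the $O$-notation is absolute.
\end{theorem}

The theorem follows from a statement about the vertices of $P$, which we prove in Section~\ref{sec:rounding}. It says that a single vertex behaves almost like an equilibrium at all times $\tau$ at once.

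\begin{proposition}\label{prop:vertex}
Let $0<\eps\leq1/9$, $L=\ln(24/\eps^7)$, and $D=L/\eps$. There is a vertex $z$ of $P$ such that for each $\tau>0$ there is a set $H\subseteq C$ with the following properties.
\begin{enumerate}[(i)]
\item The set $H$ is tight for $z$, and $f(H)\leq(1+3\eps)n\tau$.
\item Let $S\subseteq N$ be nonempty, and let $y\in[0,1]^C$ satisfy $(1+\eps)w(y)\leq|S|\tau$ and $y_c\leq z_c$ for all $c\in H$. Then $u_i(y)\leq(1+9\eps)u_i(z)+9D$ for some $i\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After rescaling $\eps$, it suffices to obtain the factor $1-13\eps$ for $\eps\leq1/9$. Take $z$ from Proposition~\ref{prop:vertex} and let $W=\{c\colon z_c=1\}$. Since $\one_W\leq z$, the set $W$ is feasible. The candidates with fractional $z_c$ weigh at most $d\,w_{\max}$ in total, so $u_i(W)\geq u_i(z)-\kappa$ for each voter $i$.

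Let $S$ be $(\alpha,\beta)$-cohesive in $W$, and take the set $H$ for
\[
\tau=\frac{\gamma_S\,\alpha}{(1+3\eps)|S|}.
\]
The set $T=W\cap H$ has $w(T)\leq f(H)\leq(1+3\eps)n\tau$, so it satisfies~\eqref{eq:objection}. Let $X$ be the response to it, and let $Y=(X\cap H)\setminus T$. The set $T\cup Y\subseteq H$ is feasible and $H$ is tight for $z$. Hence $w(Y)\leq f(H)-w(T)\leq d\,w_{\max}$, and so $u_i(Y)\leq\kappa$ for each voter $i$.

The vector $y=\frac{\gamma_S}{(1+\eps)(1+3\eps)}\one_{X\setminus Y}$ meets the assumptions of (ii). Thus some $i\in S$ has
\[
u_i(z)\geq\frac{\gamma_S\,(\beta(i)-\kappa)}{(1+\eps)(1+3\eps)(1+9\eps)}-9D\geq(1-13\eps)\,\gamma_S\,\beta(i)-\kappa-9D.
\]
Together with $u_i(W)\geq u_i(z)-\kappa$, this gives the statement.
\end{proof}

\section{A Sequential Method for Submodular Utilities}\label{sec:sequential}

The results so far rest on a fixed point. In this section we show what can be achieved without a forecast. The constraints are arbitrary. Each $u_i$ is a monotone submodular function with $u_i(\emptyset)=0$ and $u_i(\{c\})\leq1$ for all $c$. The rule resembles Phragmén's method, but a purchase takes only a small fraction of a voter's savings.

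\begin{definition}[Damped Phragmén's method]
Fix $\eps\in(0,1)$. Initially $W=\emptyset$, and each voter $i$ has the balance $B_i=0$, which grows at rate $1$. A candidate $c\notin W$ is \emph{available} if $W\cup\{c\}\in\F$. Voter $i$ offers for it the amount
\[
\eps\,B_i\cdot\big(u_i(W\cup\{c\})-u_i(W)\big).
\]
When the offers for an available candidate $c$ add up to $w(c)$, they are paid and $c$ joins $W$. Candidates are selected one at a time, and the offers are recomputed after each selection. The rule stops when no available candidate adds utility for anyone. \hfill$\lrcorner$
\end{definition}

The time of the next purchase is found by solving one linear equation per candidate. Hence the rule runs in polynomial time, given oracles for $\F$ and for the utilities.

\begin{theorem}\label{thm:sequential}
Let $W$ be the outcome of Damped Phragmén's method. Every group $S$ that is $(\alpha,\beta)$-cohesive in $W$ has a member $i$ with
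\[
u_i(W)\geq(1-\eps)\big(1-e^{-\gamma_S}\big)\beta(i)-2/\eps.
\]
\end{theorem}
\begin{proof}
Let $W_s$ be the set selected up to time $s$; we let the clock run on after the rule stops. A purchase cannot increase a balance or a marginal utility. Thus the offers for an available candidate never exceed its weight, and $w(W_s)\leq ns$. Let $\tau=\gamma_S\alpha/|S|$. Then $W_\tau$ satisfies~\eqref{eq:objection}; let $X$ be the response to it.

Write $\varphi_i(s)=\beta(i)-u_i(W_s)$. We may assume that $\varphi_i(\tau)>2/\eps$ for all $i\in S$, as otherwise we are done. At each time $s\leq\tau$ all the candidates in $X\setminus W_s$ are available. By submodularity, their marginal utilities for $i\in S$ add up to at least $\varphi_i(s)$. Summing the offers for these candidates gives $\eps\sum_{i\in S}B_i(s)\varphi_i(s)\leq\alpha$. Hence some $i\in S$ has
\begin{equation}\label{eq:upper}
I:=\int_0^\tau B_i(s)\varphi_i(s)\,\mathrm{d}s\leq\frac{\alpha\tau}{\eps|S|}=\frac{\tau^2}{\eps\gamma_S}.
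\end{equation}

Number the purchases made up to time $\tau$. Let $\mu_j\leq1$ be the utility that $i$ gains from the $j$-th one, and let $B^j$ and $\varphi^j$ be the values of $B_i$ and $\varphi_i$ just before it. Between purchases, the quantity $\varphi_iB_i^2/2$ has the derivative $\varphi_iB_i$. At the $j$-th purchase it drops by at least
\[
\tfrac12\varphi^j(B^j)^2\big(1-(1-\eps\mu_j)^2\big)\geq(1-\eps)\,\eps\mu_j\varphi^j(B^j)^2.
\]
Consequently,
\[
\frac{I}{1-\eps}\geq\frac{\varphi_i(\tau)B_i(\tau)^2}{2}+\sum_j\eps\mu_j\varphi^j(B^j)^2.
\]
The voter has earned $\tau=B_i(\tau)+\sum_j\eps\mu_jB^j$. By the Cauchy--Schwarz inequality,
\[
\tau^2\leq\frac{\eps I}{1-\eps}\Big(\frac{2/\eps}{\varphi_i(\tau)}+\sum_j\frac{\mu_j}{\varphi^j}\Big)\leq\frac{\eps I}{1-\eps}\,\ln\frac{\beta(i)}{\varphi_i(\tau)-2/\eps}.
\]
The last step applies $a/b\leq\ln\frac{b}{b-a}$ to each term and telescopes. By~\eqref{eq:upper}, the logarithm is at least $(1-\eps)\gamma_S$. Therefore
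\[
u_i(W_\tau)+2/\eps\geq\big(1-e^{-(1-\eps)\gamma_S}\big)\beta(i)\geq(1-\eps)\big(1-e^{-\gamma_S}\big)\beta(i),
\]
where we used the concavity of $v\mapsto 1-e^{-v}$.
\end{proof}

\section{Rounding an Equilibrium}\label{sec:rounding}

In this section we prove Proposition~\ref{prop:vertex}. We begin with the idea.

One could round an equilibrium forecast at random, by pipage rounding~\cite{AS}. Most voters would then get roughly what they expected~\cite{CVZ}. A few would be unlucky, however, and they could form a cohesive group among themselves. Excluding this by a union bound would make the error grow with the size of the election.

Instead, we turn the Chernoff estimate of bad luck into a penalty. We subtract it from a linear function that the forecast maximises, and we maximise the difference over the whole polytope. The gradient of the penalty acts as extra money. It is negligible in total, so it hardly disturbs the equilibrium. Yet an unlucky voter gets so much of it that such voters can form only an $\eps$-fraction of a deviating group. That estimates of this form are concave along exchange directions is the principle behind the pessimistic estimators of Harvey and Olver~\cite{HO}.

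\begin{proof}[Proof of Proposition~\ref{prop:vertex}]
Let $g(\sigma)$ be the vector given by~\ref{p:greedy}, and let $(x,t)$ be an equilibrium for this map and $\delta=1$. Each set $\{c\colon t_c\leq\tau\}$ is a prefix of all the orders in~\ref{e:true}, so it is tight for $x$. By~\ref{p:opt}, $x$ maximises $\sum_cw(c)z_c/t_c$ over $z\in P$. By Lemma~\ref{lem:pay}(c),
\begin{equation}\label{eq:rank}
f(\{c\colon t_c\leq\tau\})\leq n\tau\qquad\text{for each }\tau>0.
\end{equation}

Let $U_i=u_i(x)$ and $a_i(c,\tau)=p_i(c,\tau)/r_i(\tau)$. As a function of $\tau$, the value $a_i(c,\tau)$ is continuous and nonincreasing. It equals $u_i(c)$ for $\tau\leq t_c$, and it tends to $a_i(c,\infty):=0$. By Lemma~\ref{lem:pay}(a),
\begin{equation}\label{eq:budget}
r_i(\tau)\big(a_i(x,\tau)+1\big)=\tau.
\end{equation}

\paragraph{Construction of the penalty.}
Define levels $\ell_0<\ell_1<\cdots$ and auxiliary constants by
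\[
\ell_0=0,\qquad\Delta_k=\eps\ell_k+D,\qquad\ell_{k+1}=\ell_k+\Delta_k,\qquad\theta_k=\frac{L}{\Delta_k},\qquad\eta=\frac{\eps^5}{24L}.
\]
Note that $\theta_k\leq\eps$ and $\theta_k\ell_k\leq L/\eps$. A \emph{test} is a pair $(i,k)$ with $\ell_k<U_i$. For each test choose $\tau_{ik}\in(0,\infty]$ such that $a_i(x,\tau_{ik})=\ell_k$, and set
\[
b_{ik}(c)=a_i(c,\tau_{ik})+\eps u_i(c),\qquad
Q_{ik}(z)=\eta\,e^{\theta_k\ell_k}\prod_{c\in C}\big(1-\theta_kb_{ik}(c)z_c\big).
\]
We have $\eps u_i(c)\leq b_{ik}(c)\leq(1+\eps)u_i(c)$, and so $\theta_kb_{ik}(c)\leq2\eps\leq1/2$. Since $e^{-v-v^2}\leq1-v\leq e^{-v}$ for $v\in[0,1/2]$, all $z\in[0,1]^C$ satisfy
\begin{equation}\label{eq:sandwich}
\eta\,e^{\theta_k(\ell_k-(1+2\eps)b_{ik}(z))}\leq Q_{ik}(z)\leq\eta\,e^{\theta_k(\ell_k-b_{ik}(z))}.
\end{equation}
Let $Q$ be the sum of $Q_{ik}$ over all tests.

The penalty is small at $x$. Indeed, $b_{ik}(x)=\ell_k+\eps U_i$. Using $L\geq1$ and $e^{-v}\leq1/(1+v)$ we get
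\[
Q_{ik}(x)\leq\eta\,e^{-\eps U_i/\Delta_k}\leq\frac{\eta\,\Delta_k}{D+\eps U_i}.
\]
If $(i,k)$ is the last test of voter $i$, then $\Delta_0+\dots+\Delta_k=\ell_{k+1}\leq2U_i+D\leq\frac2\eps(D+\eps U_i)$. Hence $Q(x)\leq2\eta n/\eps$.

\paragraph{Choice of the vertex.}
Consider the function
\[
\Psi(z)=\sum_c\frac{w(c)z_c}{t_c}-Q(z).
\]
Among its maximisers over $P$, choose one, $z$, that lies in a face of the smallest dimension. We claim that $z$ is a vertex. Otherwise this face has an edge, and $z$ lies in the interior of a segment that is parallel to this edge and ends in faces of smaller dimension. By~\ref{p:edges}, on this segment each $Q_{ik}$ is either affine, or a positive multiple of a product of two affine functions with slopes of opposite signs. Thus $Q_{ik}$ is concave and $\Psi$ is convex on the segment. Its endpoints are then maximisers too, a contradiction.

From now on $z$ is this vertex. Since $\Psi(z)\geq\Psi(x)$ and $x$ maximises the linear part of $\Psi$,
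\begin{equation}\label{eq:penalty}
Q(z)\leq Q(x)\leq2\eta n/\eps.
\end{equation}

\paragraph{The extra money is small.}
Let $h_i(c)=-\sum_k\frac{\partial Q_{ik}}{\partial z_c}(z)$, where the sum is over the tests of voter $i$, and let $h(c)=\sum_ih_i(c)$. Each factor in the product defining $Q_{ik}$ lies in $[1/2,1]$, so
\begin{equation}\label{eq:gradient}
\sum_k\theta_kb_{ik}(c)Q_{ik}(z)\leq h_i(c)\leq2\sum_k\theta_kb_{ik}(c)Q_{ik}(z).
\end{equation}
We claim that
\begin{equation}\label{eq:extra}
\sum_ch(c)z_c\leq\eps^2n.
\end{equation}
Put $v_{ik}=\theta_kb_{ik}(z)$. By~\eqref{eq:gradient}, the left-hand side is at most $2\sum_{(i,k)}v_{ik}Q_{ik}(z)$. We split the tests into two classes.

If $b_{ik}(z)<\ell_{k+1}$, then $v_{ik}\leq\theta_k\ell_k+L\leq2L/\eps$. By~\eqref{eq:penalty}, the terms $v_{ik}Q_{ik}(z)$ of these tests add up to at most $4L\eta n/\eps^2$.

If $b_{ik}(z)\geq\ell_{k+1}$, then $\ell_{k+1}\leq2u_i(z)$, and $s=v_{ik}-\theta_k\ell_k$ is nonnegative. We have
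\[
v_{ik}\leq(\theta_k\ell_k+2)(1+s/2)\leq(2L/\eps)\,e^{s/2},
\]
and $Q_{ik}(z)\leq\eta e^{-s}$ by~\eqref{eq:sandwich}. Hence $v_{ik}^2Q_{ik}(z)\leq4L^2\eta/\eps^2$. Moreover $v_{ik}\geq L\eps u_i(z)/\Delta_k$, and so
\[
v_{ik}Q_{ik}(z)\leq\frac{4L\eta}{\eps^3}\cdot\frac{\Delta_k}{u_i(z)}.
\]
For a fixed voter, the values $\Delta_k$ with $\ell_{k+1}\leq2u_i(z)$ add up to at most $2u_i(z)$. Thus the second class contributes at most $8L\eta n/\eps^3$.

Altogether, the left-hand side of~\eqref{eq:extra} is at most $24L\eta n/\eps^3=\eps^2n$.

\paragraph{Proof of (i).}
We have $\frac{\partial\Psi}{\partial z_c}(z)=q_cw(c)$, where
\[
q_c=\frac1{t_c}+\frac{h(c)}{w(c)}>0.
\]
Since $z$ maximises $\Psi$ over the convex set $P$, it also maximises the linear function given by this gradient. Given $\tau$, let $H=\{c\colon q_c\geq1/\tau\}$. By~\ref{p:opt}, $H$ is tight for $z$. Each $c\in H$ satisfies $t_c\leq\tau/(1-\eps)$ or $w(c)\leq\tau h(c)/\eps$. By~\eqref{eq:rank} and~\eqref{eq:extra},
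\[
f(H)=\sum_{c\in H}w(c)z_c\leq\frac{n\tau}{1-\eps}+\eps n\tau\leq(1+3\eps)n\tau.
\]

\paragraph{Proof of (ii).}
By the definition of $H$,
\begin{equation}\label{eq:outside}
t_c>\tau\quad\text{and}\quad h(c)<w(c)/\tau\qquad\text{for each }c\notin H.
\end{equation}
In particular, Lemma~\ref{lem:pay}(d) applies to $y$ and $z$. Suppose, for a contradiction, that
\begin{equation}\label{eq:gain}
u_i(y)-u_i(z)>9\eps u_i(z)+9D\qquad\text{for all }i\in S.
\end{equation}
We will show that each $i\in S$ satisfies
\begin{equation}\label{eq:either}
\frac{p_i(y,\tau)}{\tau}+\eps\sum_{c\notin H}h_i(c)y_c>1.
\end{equation}
This suffices. By Lemma~\ref{lem:pay}(b) and~\eqref{eq:outside}, summing~\eqref{eq:either} over $S$ gives $(1+\eps)w(y)/\tau>|S|$, contrary to the assumption on $y$.

Fix $i\in S$, and write $u=u_i(z)$ and $\zeta=a_i(x,\tau)$. Both terms in~\eqref{eq:either} are nonnegative, so it is enough that one of them exceeds $1$. The first one does whenever
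\begin{equation}\label{eq:lucky}
a_i(z,\tau)\geq\zeta-9\eps u-8D.
\end{equation}
Indeed, in this case Lemma~\ref{lem:pay}(d), \eqref{eq:gain}, and~\eqref{eq:budget} give
\[
p_i(y,\tau)\geq r_i(\tau)\big(a_i(z,\tau)+u_i(y)-u\big)>r_i(\tau)(\zeta+D)\geq\tau.
\]

If $\zeta=0$, then~\eqref{eq:lucky} is trivial. Otherwise let $V=\min(\zeta,\,2u+8D)\in(0,U_i]$, and take $k$ with $\ell_k<V\leq\ell_{k+1}$. Then $(i,k)$ is a test, and
\begin{equation}\label{eq:step}
\Delta_k\leq\eps V+D\leq2\eps u+2D.
\end{equation}
We consider two cases.

First, suppose that $b_{ik}(z)\leq\ell_k-3\Delta_k$, that is, the voter is unlucky. As $\eps\ell_k\leq\Delta_k$, we get $(1+2\eps)b_{ik}(z)\leq\ell_k-\Delta_k$. By~\eqref{eq:sandwich}, $Q_{ik}(z)\geq\eta e^L=1/(L\eps^2)$. By~\eqref{eq:gradient}, every candidate $c$ has
\[
h_i(c)\geq\frac{L}{\Delta_k}\cdot\eps u_i(c)\cdot\frac1{L\eps^2}=\frac{u_i(c)}{\eps\Delta_k}.
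\]
Since $y\leq z$ on $H$, inequalities~\eqref{eq:gain} and~\eqref{eq:step} give $\sum_{c\notin H}u_i(c)y_c\geq u_i(y)-u>\Delta_k$. Hence the second term in~\eqref{eq:either} exceeds $1$.

Second, suppose that $b_{ik}(z)>\ell_k-3\Delta_k$, so that $b_{ik}(z)>V-4\Delta_k$. If we had $V=2u+8D$, then by~\eqref{eq:step} and $\eps\leq1/9$ we would get
\[
(1+\eps)u\geq b_{ik}(z)>(1-4\eps)(2u+8D)-4D\geq\tfrac{10}{9}u,
\]
which is impossible. Thus $V=\zeta$. Now $a_i(x,\tau_{ik})=\ell_k<\zeta=a_i(x,\tau)$, so $\tau_{ik}>\tau$. By the monotonicity of $a_i$ and by~\eqref{eq:step},
\[
a_i(z,\tau)\geq a_i(z,\tau_{ik})=b_{ik}(z)-\eps u>\zeta-4\Delta_k-\eps u\geq\zeta-9\eps u-8D.
\]
This is~\eqref{eq:lucky}. Hence~\eqref{eq:either} holds in both cases.
\end{proof}

\section{Conclusion}

Under general constraints, Equal Shares does not need a price level chosen in advance. Correct expectations determine what each voter pays, and the resulting payments answer the claims of arbitrary groups at all scales at once. For lotteries this requires no assumption on the constraints. For weighted matroids almost the same guarantee is met by a single outcome.

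We have not proved that the exact core is nonempty. Our guarantees weaken as a group approaches the whole electorate, and we have not determined the best dependence on $|S|/n$. Because of its additive term, Theorem~\ref{thm:main} also says nothing about claims to only a few candidates.

Two further questions remain open. First, Theorems~\ref{thm:lottery} and~\ref{thm:main} are existence results, and we do not know whether an approximate Equal Shares equilibrium can be found in polynomial time. Second, for arbitrary constraints, additive utilities, and small groups, the best deterministic factor lies between $1-1/e$ and $1$. Its value would tell us how much of the benefit of a forecast survives without randomisation.

\end{document}
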